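\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\CS{{\mathcal S}}
\def\CR{{\mathcal R}}
\def\CM{{\mathcal M}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Convexity, smoothness and the exact rate\\ in Halperin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a product $T$ of $N$ contractive projections on $L_p$, $1<p<\infty$, or a convex combination of such products, we prove
$$
\|T^n(I-T)\|\le C_p\,N/n, \leqno(*)
$$
which has the optimal order in both $n$ and $N$. The earlier estimate for products was $O\big((\log n/n)^{1/q^N}\big)$ in spaces with modulus of convexity of power type $q$. The inequality $(*)$ also holds on noncommutative $L_p$ spaces and, for hermitian projections, on every Banach space. For the class of spaces with convexity of power type $q$ and smoothness of power type $s$, the exact rate is shown to be $n^{-(1+1/q-1/s)}$. The spaces in which the rate $1/n$ holds uniformly are characterized. As an application, the iterates $T^nf$ converge almost everywhere for $f\in L_p$ when $p\ne2$.

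\medskip\noindent
{\bf Key words and phrases:} Alternating projections, contractive projections, Ritt operators, uniform convexity, $L_p$ spaces.

\medskip\noindent
{\bf AMS subject classification:} 41A65, 41A25, 46B20, 47A35, 46L52
\end{abstract}

\section{Introduction}\label{Sec1}

For a complex Banach space $X$, call an operator $P$ an \emph{orthoprojection} if $P^2=P$ and $\|P\|\le1$, and let $\CS_N(X)$ be the set of convex combinations of products of $N$ orthoprojections. When $X$ is a Hilbert space, the powers of a product of orthoprojections converge strongly. This was proved by von Neumann for $N=2$ and by Halperin \cite{Ha} for all $N$. Bruck and Reich \cite{Br-Re} extended the result to uniformly convex spaces. Badea and Lyubich \cite{Ba-Ly} proved it for all $T\in\CS_N(X)$ when $X$ is uniformly convex or uniformly smooth.

The quantitative form of these theorems concerns $\|T^n(I-T)\|$. This norm bounds the distance between consecutive iterates. It also bounds the error, since $T^nx-x_0=T^n(I-T)y$ when $x=x_0+(I-T)y$ and $Tx_0=x_0$. A contraction with $\|T^n(I-T)\|=O(1/n)$ is called a \emph{Ritt operator}. In Hilbert space every $T\in\CS_N(X)$ is a Ritt operator (see \cite{De-De}, \cite{Cr} and \cite{Ba-Se16}, and see \cite{Sw} for the dependence on $N$). Interpolation carries this over to conditional expectations on $L_p$ (see \cite{Co} and \cite{Co-Cu-Li}), but that argument requires the projections to be contractions on $L_2$ as well.

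For general orthoprojections, the relevant conditions on the norm are
\begin{equation}\label{Eq1.1}
\max(\|x+y\|,\|x-y\|)^q\ge\|x\|^q+m\|y\|^q,\qquad x,y\in X,
\end{equation}
with $2\le q<\infty$ and $m>0$, and
\begin{equation}\label{Eq1.2}
\tfrac12\big(\|x+y\|+\|x-y\|\big)\le\big(\|x\|^s+M\|y\|^s\big)^{1/s},\qquad x,y\in X,
\end{equation}
with $1\le s\le2$. They say that the moduli of convexity and of smoothness have power types $q$ and $s$ respectively (see \cite[Section 3]{Di-Pr}). Every space satisfies \eqref{Eq1.2} with $s=1$. Assuming \eqref{Eq1.1}, Badea and Seifert \cite[Sections 2--4]{Ba-Se17} obtained for a product of $N$ orthoprojections
\begin{equation}\label{Eq1.3}
\|T^n(I-T)\|=O\big((\log n/n)^{1/q^N}\big),
\end{equation}
together with the dual estimate under \eqref{Eq1.2}. We know of no later improvement. This leaves open what the true rate is, whether its exponent depends on $N$, and whether $T$ must be a Ritt operator, even for $X=L_p$. The following theorem answers these questions.

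\begin{theorem}\label{Thm1.1}
Suppose $T\in\CS_N(X)$ and $n\ge1$.

{\rm(a)} If $X$ is a commutative or (semifinite) noncommutative $L_p$ space with $1<p<\infty$, then
\begin{equation}\label{Eq1.4}
\|T^n(I-T)\|\le C_p\,N/n .
\end{equation}

{\rm(b)} If $X$ satisfies \eqref{Eq1.1} and \eqref{Eq1.2}, then
\begin{equation}\label{Eq1.5}
\|T^n(I-T)\|\le CN^{2-\gamma}n^{-\gamma}\qquad\text{where}\qquad\gamma=1+\frac1q-\frac1s\,.
\end{equation}
For each $q$ and $s$, the order $n^{-\gamma}$ is attained by a product of two orthoprojections on some such space.
\end{theorem}

Thus a product of two orthoprojections on a uniformly convex and uniformly smooth space need not be a Ritt operator. For $L_p$ one has $\gamma=1-|1/p-1/2|$, so for $p\ne2$ part (a) cannot be deduced from the power types of the moduli. Part (b) is proved in Sections \ref{Sec2} and \ref{Sec3}. There we also give an example of divergence in a strictly convex space, which was asked for in \cite{Ba-Ly}. Section \ref{Sec4} identifies the property of the norm that is responsible for the rate $1/n$. Part (a) is proved in Section \ref{Sec5} and applied in Section \ref{Sec6}.

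We write $\la x,x^*\ra$ for the bilinear pairing of $X$ and $X^*$, and $s'$ for the exponent conjugate to $s$. The letters $c$ and $C$ denote positive constants which, unless stated otherwise, depend only on $p,q,s,m$ and $M$.

\section{The basic estimate}\label{Sec2}

Here we show that the gains from convexity and from smoothness multiply.

\begin{theorem}\label{Thm2.1}
Suppose $T\in\CS_N(X)$, $n\ge0$ and $1<s\le2\le q<\infty$. If $X$ satisfies \eqref{Eq1.1} and \eqref{Eq1.2}, then
\begin{equation}\label{Eq2.1}
\|T^n(I-T)\|\le8m^{-1/q}M^{1/s}N^{2-\gamma}(n+1)^{-\gamma},\qquad\gamma=\frac1q+\frac1{s'}\,.
\end{equation}
Under \eqref{Eq1.1} alone, $\|T^n(I-T)\|\le2m^{-1/q}N^{1-1/q}(n+1)^{-1/q}$. Under \eqref{Eq1.2} alone, $\|T^n(I-T)\|\le2M^{1/s}N^{1/s}(n+1)^{-1/s'}$.
\end{theorem}

\begin{remark}\label{Rem2.2}
We use the duality theorem \cite[Th.\,3.1]{Di-Pr}. It states that if $X$ satisfies \eqref{Eq1.2} with $s>1$, then $X^*$ satisfies \eqref{Eq1.1} with exponent $s'$ and constant $M^{-1/(s-1)}$, and that if $X$ satisfies \eqref{Eq1.1}, then $X^*$ satisfies \eqref{Eq1.2} with exponent $q'$. Summing the losses of norm along a product goes back to \cite{Ha}. A telescoping argument based on \eqref{Eq1.1} is used for differences of a contraction in \cite[Th.\,2.1]{Di-Pr}.
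\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm2.1}]
Let $P$ be an orthoprojection. We apply \eqref{Eq1.1} to the vectors $\frac12(x+Px)$ and $\frac12(x-Px)$. As $P$ maps the first of them to $Px$, its norm is at least $\|Px\|$, and we obtain
\begin{equation}\label{Eq2.2}
2^{-q}m\|x-Px\|^q\le\|x\|^q-\|Px\|^q .
\end{equation}
For a product $S=P_N\cdots P_1$ and for $x\in X$, $x^*\in X^*$, set
$$
x_0=x,\quad x_j=P_jx_{j-1},\qquad x_N^*=x^*,\quad x_{j-1}^*=P_j^*x_j^*\qquad(1\le j\le N),
$$
and denote the lengths of these two paths by
$$
\ell_S(x)=\sum_{j=1}^N\|x_{j-1}-x_j\|,\qquad\ell_S^*(x^*)=\sum_{j=1}^N\|x_{j-1}^*-x_j^*\|.
$$
Summing \eqref{Eq2.2} along the first path and using H\"older's inequality gives
$$
\ell_S(x)^q\le2^qm^{-1}N^{q-1}\big(\|x\|^q-\|Sx\|^q\big).
$$
Write $T=\sum t_iS_i$ as a convex combination of such products. Since $\|Tx\|^q\le\sum t_i\|S_ix\|^q$, we have
\begin{equation}\label{Eq2.3}
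\Big(\sum t_i\,\ell_{S_i}(x)^q\Big)^{1/q}\le2m^{-1/q}N^{1-1/q}\big(\|x\|^q-\|Tx\|^q\big)^{1/q}.
\end{equation}
Under \eqref{Eq1.2}, the same argument in $X^*$ and Remark \ref{Rem2.2} yield
\begin{equation}\label{Eq2.4}
\Big(\sum t_i\,\ell^*_{S_i}(x^*)^{s'}\Big)^{1/s'}\le2M^{1/s}N^{1-1/s'}\big(\|x^*\|^{s'}-\|T^*x^*\|^{s'}\big)^{1/s'}.
\end{equation}

Since $P_j(x_{j-1}-x_j)=0$, we have $\la x_{j-1}-x_j,x^*_{j-1}\ra=0$, and hence
$$
|\la x-Sx,x^*\ra|=\Big|\sum_{j=1}^N\la x_{j-1}-x_j,\,x^*-x_{j-1}^*\ra\Big|\le\ell_S(x)\,\ell_S^*(x^*).
$$
We average this over $S=S_i$. As $1/q+1/s'\le1$, H\"older's inequality together with \eqref{Eq2.3} and \eqref{Eq2.4} implies
\begin{equation}\label{Eq2.5}
|\la x-Tx,x^*\ra|\le D\big(\|x\|^q-\|Tx\|^q\big)^{1/q}\big(\|x^*\|^{s'}-\|T^*x^*\|^{s'}\big)^{1/s'}
\end{equation}
with $D=4m^{-1/q}M^{1/s}N^{2-\gamma}$.

For $\|x\|=\|x^*\|=1$ put
$$
\alpha_k=\|T^kx\|^q-\|T^{k+1}x\|^q,\qquad\beta_k=\|(T^*)^kx^*\|^{s'}-\|(T^*)^{k+1}x^*\|^{s'}.
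$$
Both sequences are non-negative with sum at most $1$. Therefore $\alpha_k+\beta_{n-k}\le2/(n+1)$ for some $0\le k\le n$. Applying \eqref{Eq2.5} to $T^kx$ and $(T^*)^{n-k}x^*$, we get
$$
|\la T^n(I-T)x,x^*\ra|\le D\,\alpha_k^{1/q}\beta_{n-k}^{1/s'}\le D\Big(\frac2{n+1}\Big)^\gamma,
$$
which implies \eqref{Eq2.1}.

If only \eqref{Eq1.1} is assumed, we choose $k\le n$ with $\alpha_k\le1/(n+1)$, note that
$$
\|T^n(I-T)x\|\le\|(I-T)T^kx\|\le\sum t_i\,\ell_{S_i}(T^kx),
$$
and use \eqref{Eq2.3}. The last assertion is this estimate for $T^*$.
\end{proof}

\section{Optimality of the exponent}\label{Sec3}

\begin{theorem}\label{Thm3.1}
Suppose $1\le s\le2\le q<\infty$ and $\gamma=1+\frac1q-\frac1s$. Then there exist a space $X$ satisfying \eqref{Eq1.1} and \eqref{Eq1.2} and orthoprojections $P$ and $Q$ on $X$ such that
\begin{equation}\label{Eq3.1}
\|(PQ)^n(I-PQ)\|\ge cn^{-\gamma},\qquad n\ge1.
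\end{equation}
\end{theorem}

\begin{remark}\label{Rem3.2}
The case $s=1$ shows that the order $n^{-1/q}$ is optimal under \eqref{Eq1.1} alone. Passing to the dual of that example (see Remark \ref{Rem2.2}) shows that $n^{-1/s'}$ is optimal under \eqref{Eq1.2} alone. So all three estimates of Theorem \ref{Thm2.1} are sharp in $n$.
\end{remark}

The space will be a sum of two-dimensional spaces. Each of their norms is the maximum of two $\ell_q$ norms, rounded off near the set where the two are equal.

\begin{lemma}\label{Lem3.3}
There are positive $d_0,m,M$ and $C$, depending only on $q$ and $s$, with the following property. For $0<d\le d_0$ there is a norm on $\IC^2$ satisfying
\begin{equation}\label{Eq3.2}
\|x\|^q+m\|y\|^q\le\frac{\|x+y\|^q+\|x-y\|^q}2\le\big(\|x\|^s+M\|y\|^s\big)^{q/s},
\end{equation}
and there are two orthoprojections for this norm whose product has an eigenvalue $\lambda$ with
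\begin{equation}\label{Eq3.3}
|\lambda|\ge1-Cd\qquad\text{and}\qquad|1-\lambda|\ge d^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma=1$, then $s=q=2$. In that case we take the Euclidean norm and the orthogonal projections onto two lines at an angle $\vartheta$ with $\cos^2\vartheta=1-d$, so that $\lambda=1-d$. From now on $\gamma<1$. No constant below depends on $d\in(0,1)$.

Put $\sigma=d^{1-1/s}$, so that $d\le\sigma\le1$. For $x=(x_0,x_1)\in\IC^2$ define
$$
F_\pm(x)=|x_0\pm\sigma x_1|^q+|x_1|^q,\qquad A=\tfrac12(F_++F_-),\qquad B=\tfrac12(F_+-F_-),
$$
and
\begin{equation}\label{Eq3.4}
\|x\|^q=F(x)=\max_{-1\le\beta\le1}\Big\{\big(1+d(1-\beta^2)\big)A(x)+\beta B(x)\Big\}.
\end{equation}
The expression in braces equals $a_+F_++a_-F_-$ with $a_\pm\ge0$ and $1\le a_++a_-\le2$. Hence \eqref{Eq3.4} defines a norm, and $F$, $F_+$ and $F_-$ are all comparable to $|x_0|^q+|x_1|^q$. Taking $\beta=\pm1$ shows that $F\ge F_\pm$. For $x\ne0$ the maximum is attained at the point $\beta(x)$ of $[-1,1]$ nearest to $B(x)/(2dA(x))$.

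For complex $\xi$ and $\eta$ we have
$$
\tfrac12\big(|\xi+\eta|^q+|\xi-\eta|^q\big)\ge\big(|\xi|^2+|\eta|^2\big)^{q/2}\ge|\xi|^q+|\eta|^q.
$$
Estimating $F(x\pm y)$ from below with the value of $\beta$ that is optimal at $x$, we obtain
$$
\tfrac12\big(F(x+y)+F(x-y)\big)\ge F(x)+\min\big(F_+(y),F_-(y)\big)\ge F(x)+mF(y),
$$
which is the left inequality of \eqref{Eq3.2}.

For the right inequality, observe that $F=A\,h(B/A)$, where $h(t)=1+d+t^2/(4d)$ for $|t|\le2d$ and $h(t)=1+|t|$ otherwise. The function $h$ is $C^1$. So $F$ is $C^1$ away from the origin, and its real gradient is
$$
\nabla F=\big(1+d(1-\beta^2)\big)\nabla A+\beta\,\nabla B,\qquad\beta=\beta(x).
$$
Fix $x$ with $\|x\|=1$ and consider the ball $\|x'-x\|\le\frac12$, on which $A\ge c$. Since $q\ge2$, the function $|\xi|^q$ is $C^2$ on $\IC$. It follows that on this ball $\nabla A$ and $\nabla B$ are bounded and Lipschitz, uniformly in $d$, and that $|B|+|\nabla B|\le C\sigma$. Consequently, for $\|x'-x\|\le\tau\le\frac12$,
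$$
|\beta(x')-\beta(x)|\le C\min(1,\sigma\tau/d)\le C(\sigma\tau/d)^{s-1}.
$$
Using $d\le\sigma$ and $\sigma^s=d^{s-1}$, we deduce
$$
|\nabla F(x')-\nabla F(x)|\le C\tau+C\sigma(\sigma\tau/d)^{s-1}\le C\tau^{s-1}.
$$
Therefore $\frac12(F(x+y)+F(x-y))\le1+C\|y\|^s$ when $\|y\|\le\frac12$. When $\|y\|\ge\frac12$ we have $\|x\pm y\|\le3\|y\|$. As $q/s\ge1$, the right inequality of \eqref{Eq3.2} follows in both cases, and by homogeneity it holds for all $x$.

We now construct the projections. Let
$$
w=2d^{1/s}+id^{1/q},\qquad u=(1,w),\qquad v=(1,-w).
$$
Then $|w|^q\le3^qd$ and $\sigma w=2d+id^\gamma$. Since $|1+\sigma w|^2-|1-\sigma w|^2=8d$, we have $B(u)=2qd(1+o(1))$ and $A(u)=1+o(1)$ as $d\to0$. For small $d$ this gives $\beta(u)=1$, that is, $F(u)=F_+(u)$. Define
$$
\varphi(x)=\frac1{F_+(u)}\Big(|1+\sigma w|^q\,\frac{x_0+\sigma x_1}{1+\sigma w}+|w|^q\,\frac{x_1}w\Big).
$$
Then $\varphi(u)=1$, and by H\"older's inequality
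$$
|\varphi(x)|^q\le F_+(x)/F_+(u)\le F(x)/F(u).
$$
So $Px=\varphi(x)u$ is an orthoprojection. The map $R(x_0,x_1)=(x_0,-x_1)$ is an isometry which interchanges $u$ and $v$. Thus $Q=RPR$ is also an orthoprojection, and $PQu=\varphi(v)^2u$. Finally,
$$
\varphi(v)=\frac{1-\sigma w}{1+\sigma w}+O(d)=\frac{1-id^\gamma}{1+id^\gamma}+O(d),
$$
so that $\lambda=\varphi(v)^2=\exp(-4i\arctan d^\gamma)+O(d)$. As $0<\gamma<1$, this implies \eqref{Eq3.3} for small $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3.1}]
Fix an integer $k_0\ge\max(1/d_0,2C)$ with $C$ of \eqref{Eq3.3}. Let $X$ be the $\ell_q$ sum of the spaces of Lemma \ref{Lem3.3} for $d=1/k$, $k\ge k_0$, and let $P$ and $Q$ act coordinatewise. The left inequality of \eqref{Eq3.2} passes to $X$ by summation, and the right one by Minkowski's inequality in $\ell_{q/s}$. They imply \eqref{Eq1.1} and \eqref{Eq1.2}. The eigenvalue in the coordinate $k=n+k_0$ gives
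$$
\|(PQ)^n(I-PQ)\|\ge|\lambda|^n|1-\lambda|\ge(1-C/k)^kk^{-\gamma}\ge cn^{-\gamma},
$$
which is \eqref{Eq3.1}.
\end{proof}

The exponent $\gamma$ tends to $0$ as $q\to\infty$ and $s\to1$. Badea and Lyubich \cite[Section 1]{Ba-Ly} asked whether the iterates can diverge when the space is merely strictly convex. The next example shows that they can.

\begin{example}\label{Ex3.4}
There are an equivalent strictly convex norm on $\ell_2$ and orthoprojections $P$ and $Q$ for this norm such that $(QP)^n$ does not converge strongly.
\end{example}

\begin{proof}
On the unit vectors $e_0,e_1,\dots$ define
$$
Pe_{2k}=Pe_{2k+1}=e_{2k+1},\qquad Qe_0=e_0,\qquad Qe_{2k+1}=Qe_{2k+2}=e_{2k+2}\qquad(k\ge0).
$$
These are bounded projections on $\ell_2$, and each is isometric on the range of the other. Hence neither increases $\nu(x)=\max(\|x\|_2,\|Px\|_2,\|Qx\|_2)$. Both send $e_j$ to $e_j$ or $e_{j+1}$, so neither increases $\nu_k(x)=\sum_{j\le k}|x_j|$. They are therefore orthoprojections for the equivalent norm
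$$
\|x\|^2=\nu(x)^2+\sum_{k=0}^\infty2^{-k}\nu_k(x)^2.
$$
Suppose $\|x\|=\|y\|=\|z\|$ with $z=\frac12(x+y)$. Equality must hold in the convexity inequality for each squared seminorm, so $\nu_k(x)=\nu_k(y)=\nu_k(z)$ for all $k$. Then $|x_j|=|y_j|=|z_j|$ for all $j$, and $x=y$. Thus the norm is strictly convex, while $(QP)^ne_0=e_{2n}$.
\end{proof}

\section{The condition on the space for the rate $1/n$}\label{Sec4}

For $0<r\le1$, let $\CR(r)$ be the set of operators $T$ on $X$ for which
\begin{equation}\label{Eq4.1}
\|T+z(I-T)\|\le1\qquad\text{for all }z\in\IC\text{ with }|z|\le r.
\end{equation}
This set is convex. Choosing the argument of $z$, we see that \eqref{Eq4.1} is equivalent to
\begin{equation}\label{Eq4.2}
r\,|\la x-Tx,x^*\ra|\le1-|\la Tx,x^*\ra|\qquad\text{whenever }\|x\|=\|x^*\|=1.
\end{equation}
Requiring \eqref{Eq4.1} only for one negative $z$ gives the condition (D) of \cite{Ba-Ly}.

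\begin{lemma}\label{Lem4.1}
{\rm(a)} If $T\in\CR(r)$, then $\|T^n(I-T)\|\le1/(r(n+1))$ for $n\ge0$.

{\rm(b)} If $T_1,\dots,T_N\in\CR(r)$, then $T_N\cdots T_1\in\CR\big(r^N/(2N)\big)$.
\end{lemma}

\begin{proof}
The polynomial $(T+z(I-T))^{n+1}$ has norm at most $1$ for $|z|\le r$, and its derivative at $0$ is $(n+1)T^n(I-T)$. So (a) is Cauchy's estimate.

For (b), let $T=T_N\cdots T_1$ and
$$
W(\zeta)=\big(T_N+\zeta(I-T_N)\big)\cdots\big(T_1+\zeta(I-T_1)\big)=\sum_{j=0}^N\zeta^jW_j.
$$
Then $W_0=T$, $\sum_jW_j=I$, and $\|W(\zeta)\|\le1$ for $|\zeta|=r$. When $|z|\le r^N/(2N)$, the function
$$
\kappa(\theta)=1+2\re\Big(z\sum_{j=1}^Nr^{-j}e^{-ij\theta}\Big)
$$
is non-negative and has mean $1$. Therefore
$$
\frac1{2\pi}\int_{-\pi}^\pi W(re^{i\theta})\kappa(\theta)\,d\theta=W_0+z\sum_{j=1}^NW_j=T+z(I-T)
$$
is a contraction.
\end{proof}

A projection $P$ is \emph{hermitian} if $P+e^{i\theta}(I-P)$ is an isometry for all real $\theta$. Such a projection belongs to $\CR(1)$, and Lemma \ref{Lem4.1} gives the following result.

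\begin{corollary}\label{Cor4.2}
Suppose $X$ is any complex Banach space and $T$ is a convex combination of products of $N$ hermitian projections. Then
$$
\|T^n(I-T)\|\le\frac{2N}{n+1}\,,\qquad n\ge0.
$$
\end{corollary}

In \cite{Ba-Ly} and \cite{Ba-Se17} hermitian projections fall under the condition (D), which leads to the exponent $1/2$ in place of $1$.

To treat arbitrary orthoprojections, let
$$
\Pi(X)=\big\{(u,u^*)\in X\times X^*:\ \|u\|=\|u^*\|=\la u,u^*\ra=1\big\}.
$$
For $a=(u,u^*)$ and $b=(v,v^*)$ in $\Pi(X)$ we write $[a,b]=\la u,v^*\ra$. The next theorem shows that a uniform rate $1/n$ is decided by pairs of projections of rank one. No convexity or smoothness is assumed.

\begin{theorem}\label{Thm4.3}
For a complex Banach space $X$ the following are equivalent.

{\rm(i)} There is $C$ such that $n\|(PQ)^n(I-PQ)\|\le C$ for all $n$ and all orthoprojections $P$ and $Q$ of rank one.

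{\rm(ii)} There is $L\ge0$ such that for all $a,b\in\Pi(X)$ the number $\lambda=[a,b][b,a]$ satisfies
\begin{equation}\label{Eq4.3}
|\im\lambda|\le L(1-\re\lambda).
\end{equation}

{\rm(iii)} There is $r>0$ such that every orthoprojection on $X$ belongs to $\CR(r)$.

{\rm(iv)} For every $N$ there is $C_N$ such that $n\|T^n(I-T)\|\le C_N$ for all $n$ and all $T\in\CS_N(X)$.

\noindent Here the constants depend on $X$.
\end{theorem}

\begin{proof}
Lemma \ref{Lem4.1} shows that (iii) implies (iv), and (iv) contains (i).

Assume (i). The orthoprojections $P=\la\,\cdot\,,u^*\ra u$ and $Q=\la\,\cdot\,,v^*\ra v$ satisfy $PQu=\lambda u$. Hence $n|\lambda|^n|1-\lambda|\le C$ for all $n$. If $|\lambda|=1$, this forces $\lambda=1$. If $\frac12\le|\lambda|<1$, we take for $n$ the integer part of $1/(2(1-|\lambda|))$. Then $|\lambda|^n\ge\frac12$ and $n\ge1/(4(1-|\lambda|))$, so $|1-\lambda|\le8C(1-|\lambda|)$. If $|\lambda|<\frac12$, then $|\im\lambda|\le1-\re\lambda$. Thus (ii) holds with $L=\max(1,8C)$.

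Assume (ii). We prove (iii) with $r=e^{-\pi L}$. Let $P$ be an orthoprojection and $x\in X$, and set
$$
v=Px,\qquad h=x-Px,\qquad\phi(z)=\|v+zh\|.
$$
We have to show that $\phi(z)\le\phi(1)$ for $|z|\le r$. This is clear if $v=0$, so we may assume $\|v\|=1$. Take a norming functional $y^*$ of $v$ and put $v^*=P^*y^*$. Then $b=(v,v^*)\in\Pi(X)$ and $\la h,v^*\ra=0$. In particular $\phi\ge1=\phi(0)$.

We claim that $\phi$ does not increase along the two spirals
$$
z(t)=e^{-(L\pm i)t},\qquad t\ge0.
$$
The function $g(t)=\phi(z(t))$ is Lipschitz. Let $t>0$ be a point at which it is differentiable. Put $u=(v+z(t)h)/g(t)$, and choose $u^*$ with $a=(u,u^*)\in\Pi(X)$. The function $\tau\mapsto g(\tau)-\re\la v+z(\tau)h,u^*\ra$ is non-negative and vanishes at $t$. Therefore
$$
g'(t)=-\re\big((L\pm i)\la z(t)h,u^*\ra\big).
$$
We also have $[a,b]=1/g(t)$ and $[b,a]=g(t)-\la z(t)h,u^*\ra$, which means that $\la z(t)h,u^*\ra=g(t)(1-\lambda)$. By \eqref{Eq4.3},
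$$
g'(t)=-g(t)\big(L(1-\re\lambda)\pm\im\lambda\big)\le0,
$$
and the claim follows. Thus $\phi(e^{-L|\theta|+i\theta})\le\phi(1)$ for $|\theta|\le\pi$. Since $\phi$ is convex and $\phi(0)\le\phi(1)$, the same bound holds on the disc $|z|\le e^{-\pi L}$.
\end{proof}

\begin{remark}\label{Rem4.4}
Suppose $X$ is a quotient of a closed subspace of a reflexive space $\widetilde X$. Every $a=(u,u^*)\in\Pi(X)$ lifts to some $\widetilde a\in\Pi(\widetilde X)$. Indeed, we take a representative of $u$ of norm one, and a Hahn--Banach extension of the composition of $u^*$ with the quotient map. Then $[\widetilde a,\widetilde b]=[a,b]$. So every inequality between the numbers $[a,b]$ which holds in $\widetilde X$ holds in $X$ as well.
\end{remark}

A large class of spaces satisfying (ii) is obtained from Stein's interpolation argument for analyticity of semigroups \cite[Ch.\,III]{St}.

\begin{theorem}\label{Thm4.5}
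Suppose $X$ is a quotient of a closed subspace of a complex interpolation space $[Y,H]_\theta$, where $H$ is a Hilbert space and $0<\theta<1$. Then \eqref{Eq4.3} holds with $L=\cot(\pi\theta/2)$. In particular, every $T\in\CS_N(X)$ is a Ritt operator.
\end{theorem}

\begin{proof}
The space $[Y,H]_\theta$ is reflexive (see \cite{Ca}), so by Remark \ref{Rem4.4} we may assume that it equals $X$. Let $E(x,y)=\frac12(x-y,y-x)$. For $\zeta\ge0$ the matrix $e^{-\zeta E}$ is a convex combination of the identity and the interchange of coordinates, so it is a contraction on $\ell_2^2(Y)$. For $\re\zeta\ge0$ it is a contraction on $\ell_2^2(H)$.

For $t\ge0$ consider
$$
U_t(z)=\exp\big(-te^{\pm i\pi z/2}E\big),\qquad0\le\re z\le1.
$$
The entries of this matrix are bounded and continuous on the strip and holomorphic inside it. It is a contraction on $\ell_2^2(Y)$ when $\re z=0$ and on $\ell_2^2(H)$ when $\re z=1$. Since $[\ell_2^2(Y),\ell_2^2(H)]_\theta=\ell_2^2(X)$ with equal norms (see \cite[Th.\,5.1.2]{Be-Lo}), $U_t(\theta)$ is a contraction on $\ell_2^2(X)$.

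Let $a=(u,u^*)$ and $b=(v,v^*)$ be in $\Pi(X)$. Then $\re\la U_t(\theta)(u,v),(u^*,v^*)\ra\le2$, with equality at $t=0$. Differentiating at $t=0$ for both signs, we obtain
$$
|\im\delta|\le L\re\delta\qquad\text{where}\qquad\delta=\la u-v,u^*-v^*\ra=2-[a,b]-[b,a].
$$
Replacing $a$ by $(\omega u,\bar\omega u^*)$ with $|\omega|=1$ does not change $\lambda$, so we may assume that $\rho=[a,b]\ge0$. Then $\rho\delta=2\rho-\rho^2-\lambda$, and \eqref{Eq4.3} follows from $2\rho-\rho^2\le1$.
\end{proof}

\section{Sharp estimate for $L_p$ spaces}\label{Sec5}

The constant $C_N$ produced in Section \ref{Sec4} grows exponentially with $N$. For $L_p$ we now obtain linear growth by a direct argument. In this section $L_p=L_p(\CM,\operatorname{tr})$, where $\CM$ is a von Neumann algebra with a normal semifinite faithful trace. This includes the usual $L_p$ spaces and the Schatten classes. We set
$$
K=\cot\frac{\pi}{2\max(p,p')}\ge1,\qquad1<p<\infty.
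$$

\begin{theorem}\label{Thm5.1}
Suppose $X$ is a quotient of a closed subspace of $L_p$, $1<p<\infty$. Then $\CS_N(X)\subset\CR\big(1/(5K^2N)\big)$, and hence
\begin{equation}\label{Eq5.1}
\|T^n(I-T)\|\le\frac{5K^2N}{n+1}\qquad\text{for }T\in\CS_N(X)\text{ and }n\ge0.
\end{equation}
\end{theorem}

We need a substitute for the triangle inequality for the quantity $|1-[a,b]|$. It comes from the analytic family joining a vector to its image under the Mazur map. Such families are used to compare unit spheres in \cite{Da}.

\begin{lemma}\label{Lem5.2}
For $X$ as in Theorem \ref{Thm5.1} and $a_0,\dots,a_k\in\Pi(X)$,
\begin{equation}\label{Eq5.2}
\big|1-[a_0,a_k]\big|\le K^2k\sum_{j=1}^k\big|1-[a_{j-1},a_j]\big|.
\end{equation}
\end{lemma}

\begin{proof}
By Remark \ref{Rem4.4} we may assume that $X=L_p$. Let $a=(u,u^*)$ and $b=(v,v^*)$ be in $\Pi(X)$, and let $u=U|u|$ and $v=V|v|$ be the polar decompositions. The norming functional of $v$ is unique, and it is given by $\la x,v^*\ra=\operatorname{tr}(x|v|^{p-1}V^*)$. The elements $\widehat a=U|u|^{p/2}$ and $\widehat b=V|v|^{p/2}$ are unit vectors of $L_2$. Define
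$$
G(z)=\operatorname{tr}\big(U|u|^{pz}|v|^{p(1-z)}V^*\big),\qquad0<\re z<1.
$$
By H\"older's inequality $|G|\le1$. If $|u|$ and $|v|$ are cut down to their spectral subspaces for $[\varepsilon,1/\varepsilon]$, we get entire functions which are bounded by $1$ on the strip and tend to $G$ pointwise as $\varepsilon\to0$. So $G$ is holomorphic. Moreover,
$$
G(1/p)=[a,b]\qquad\text{and}\qquad G(1/2)=(\widehat a,\widehat b)_{L_2}.
$$

The map $\zeta=\tan(\pi z/2)$ takes the strip conformally onto the right half-plane. It sends $1/2$ to $1$, and $1/p$ to $K$ or $1/K$. The function $g(\zeta)=1-G(z)$ has non-negative real part, so the Schwarz--Pick lemma gives
$$
|g'(t)|\le\re g(t)/t\le|g(t)|/t\qquad\text{for }t>0.
$$
Integrating this inequality, we obtain
\begin{equation}\label{Eq5.3}
K^{-1}\big|1-(\widehat a,\widehat b)_{L_2}\big|\le\big|1-[a,b]\big|\le K\big|1-(\widehat a,\widehat b)_{L_2}\big|.
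\end{equation}

On the unit sphere of a complex Hilbert space, $|1-(x,y)|^{1/2}$ satisfies the triangle inequality (see \cite[Prop.\,5.1.2]{Ru}; only three vectors are involved, so the dimension is irrelevant). By the Cauchy--Schwarz inequality,
$$
\big|1-(\widehat a_0,\widehat a_k)_{L_2}\big|\le k\sum_{j=1}^k\big|1-(\widehat a_{j-1},\widehat a_j)_{L_2}\big|.
$$
Applying \eqref{Eq5.3} on both sides yields \eqref{Eq5.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm5.1}]
Since $\CR(r)$ is convex, it suffices to verify \eqref{Eq4.2} for a product $T=P_N\cdots P_1$. Let $\|x\|=\|x^*\|=1$. Multiplying $x^*$ by a number of modulus one, we may assume that $\la Tx,x^*\ra=1-\eta$ with $0\le\eta\le1$. We have to show that
\begin{equation}\label{Eq5.4}
|\la x-Tx,x^*\ra|\le5K^2N\eta.
\end{equation}
The left side is at most $2$, so we may assume $\eta<\frac12$.

Let $x_0=x$, $x_j=P_jx_{j-1}$ and $\rho_j=\|x_j\|$, and put $\rho_{N+1}=1-\eta$. Then $1=\rho_0\ge\rho_1\ge\dots\ge\rho_{N+1}>0$. For $0\le j\le N$ let $y_j^*$ be a norming functional of $x_j$. By reflexivity there is $y$ with $(y,x^*)\in\Pi(X)$. The pairs
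$$
a_0=(x,y_0^*),\qquad a_j=(x_j/\rho_j,\,P_j^*y_j^*)\quad(1\le j\le N),\qquad a_{N+1}=(y,x^*)
$$
belong to $\Pi(X)$, and
$$
[a_{j-1},a_j]=\frac{\rho_j}{\rho_{j-1}}\quad(1\le j\le N+1),\qquad[a_0,a_{N+1}]=\la x,x^*\ra.
$$
As $1-t\le\log(1/t)$ for $t>0$, the losses of norm telescope:
$$
\sum_{j=1}^{N+1}\Big(1-\frac{\rho_j}{\rho_{j-1}}\Big)\le\log\frac1{1-\eta}\le2\eta.
$$
Lemma \ref{Lem5.2} now gives
$$
|1-\la x,x^*\ra|\le2K^2(N+1)\eta\le4K^2N\eta.
$$
Together with $1-\la Tx,x^*\ra=\eta$, this proves \eqref{Eq5.4}. The estimate \eqref{Eq5.1} follows from Lemma \ref{Lem4.1}(a).
\end{proof}

\begin{remark}\label{Rem5.3}
The order $N/n$ is attained on $L_p[0,1]$ for all $n\ge N\ge3$. The span of two independent standard complex Gaussian variables is an isometric copy of the Euclidean space $\IC^2$. By the Hahn--Banach theorem, its orthoprojections of rank one extend to orthoprojections of rank one on $L_p[0,1]$. So it suffices to consider $\IC^2$.

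Put $t=N/(100n)$, and let $P_j$ be the orthogonal projection onto the line through $\big(\sqrt{1-t},\sqrt t\,e^{2\pi ij/N}\big)$. Then $T=P_N\cdots P_1$ has the eigenvalue $\lambda=\mu^N$, where $\mu=1-t+te^{-2\pi i/N}$. From $|\mu|^2\ge1-4\pi^2t/N^2$ we get $|\lambda|^n\ge\frac12$. Also $2t\le N|\arg\mu|\le7t$, so $|1-\lambda|\ge t$. Thus $\|T^n(I-T)\|\ge N/(200n)$. The same example shows that Corollary \ref{Cor4.2} is sharp up to the constant.
\end{remark}

\begin{remark}\label{Rem5.4}
An operator on a real commutative $L_p$ space has the same norm as its complexification. Hence \eqref{Eq5.1} holds on real $L_p$ spaces too.
\end{remark}

\section{Application to almost everywhere convergence}\label{Sec6}

For products of conditional expectations, almost everywhere convergence of the iterates was conjectured by Burkholder. It was proved in \cite{De-De} for $L_2$ and in \cite{Co} for $L_p$, $1<p<\infty$, and convex combinations were treated in \cite{Co-Cu-Li}. Theorem \ref{Thm5.1} allows us to follow the method of \cite{Co-Cu-Li} for arbitrary orthoprojections.

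\begin{theorem}\label{Thm6.1}
Suppose $\mu$ is a $\sigma$-finite measure, $1<p<\infty$, $p\ne2$, and $T\in\CS_N(L_p(\mu))$. Then $T^nf$ converges almost everywhere for every $f\in L_p(\mu)$, and
\begin{equation}\label{Eq6.1}
\Big\|\sup_{n\ge0}|T^nf|\Big\|_p\le C(T)\|f\|_p.
\end{equation}
\end{theorem}

\begin{proof}
For $p\ne2$, every non-zero orthoprojection on $L_p(\mu)$ has the form
$$
Pf=h\,E_\nu(f/h\mid{\mathcal B})
$$
(see \cite{An} and \cite{Be-La}). Here $h\in L_p(\mu)$, $d\nu=|h|^pd\mu$, $\mathcal B$ is a $\sigma$-algebra of measurable subsets of $\{h\ne0\}$, and $Pf=0$ outside that set. Replacing $h$ by $|h|$ gives a positive contraction $P_0$ with $|Pf|\le P_0|f|$. Taking products and convex combinations, we find a positive contraction $T_0$ with $|Tf|\le T_0|f|$. In other words, $T$ is contractively regular.

Le Merdy and Xu \cite{LM-Xu} proved that \eqref{Eq6.1} holds for every contractively regular operator on $L_p(\mu)$, $1<p<\infty$, for which $\sup_nn\|T^n(I-T)\|<\infty$. By \eqref{Eq5.1} their theorem applies to $T$.

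If $f=f_0+(I-T)g$ with $Tf_0=f_0$, then by \eqref{Eq5.1}
$$
\sum_{n\ge0}\|T^nf-f_0\|_p^p\le(5K^2N)^p\|g\|_p^p\sum_{n\ge0}(n+1)^{-p}<\infty,
$$
so $T^nf\to f_0$ almost everywhere. Such functions $f$ are dense by the mean ergodic theorem. By \eqref{Eq6.1}, the set of $f$ for which $T^nf$ converges almost everywhere is closed, and hence it is all of $L_p(\mu)$.
\end{proof}

\begin{thebibliography}{Co-Cu-Li}
\small

\bibitem[An]{An} T. Ando, {\it Contractive projections in $L_p$ spaces}, Pacific J. Math. {\bf 17} (1966), 391--405.

\bibitem[Ba-Ly]{Ba-Ly} C. Badea and Yu.I. Lyubich, {\it Geometric, spectral and asymptotic properties of averaged products of projections in Banach spaces}, Studia Math. {\bf 201} (2010), 21--35.

\bibitem[Ba-Se,16]{Ba-Se16} C. Badea and D. Seifert, {\it Ritt operators and convergence in the method of alternating projections}, J. Approx. Theory {\bf 205} (2016), 133--148.

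\bibitem[Ba-Se,17]{Ba-Se17} C. Badea and D. Seifert, {\it Quantified asymptotic behaviour of Banach space operators and applications to iterative projection methods}, Pure Appl. Funct. Anal. {\bf 2} (2017), 585--598; arXiv:1704.00437.

\bibitem[Be-La]{Be-La} S.J. Bernau and H.E. Lacey, {\it The range of a contractive projection on an $L_p$-space}, Pacific J. Math. {\bf 53} (1974), 21--41.

\bibitem[Be-Lo]{Be-Lo} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An Introduction}, Springer-Verlag, 1976.

\bibitem[Br-Re]{Br-Re} R.E. Bruck and S. Reich, {\it Nonexpansive projections and resolvents of accretive operators in Banach spaces}, Houston J. Math. {\bf 3} (1977), 459--470.

\bibitem[Ca]{Ca} A.P. Calder\'on, {\it Intermediate spaces and interpolation, the complex method}, Studia Math. {\bf 24} (1964), 113--190.

\bibitem[Co]{Co} G. Cohen, {\it Iterates of a product of conditional expectation operators}, J. Funct. Anal. {\bf 242} (2007), 658--668.

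\bibitem[Co-Cu-Li]{Co-Cu-Li} G. Cohen, C. Cuny and M. Lin, {\it Almost everywhere convergence of powers of some positive $L_p$ contractions}, J. Math. Anal. Appl. {\bf 420} (2014), 1129--1153.

\bibitem[Cr]{Cr} M. Crouzeix, {\it A functional calculus based on the numerical range: applications}, Linear Multilinear Algebra {\bf 56} (2008), 81--103.

\bibitem[Da]{Da} M. Daher, {\it Hom\'eomorphismes uniformes entre les sph\`eres unit\'e des espaces d'interpolation}, Canad. Math. Bull. {\bf 38} (1995), 286--294.

\bibitem[De-De]{De-De} B. Delyon and F. Delyon, {\it Generalization of von Neumann's spectral sets and integral representation of operators}, Bull. Soc. Math. France {\bf 127} (1999), 25--41.

\bibitem[Di-Pr]{Di-Pr} Z. Ditzian and A. Prymak, {\it Convexity, moduli of smoothness and a Jackson-type inequality}, Acta Math. Hungar. {\bf 130} (2011), 254--285.

\bibitem[Ha]{Ha} I. Halperin, {\it The product of projection operators}, Acta Sci. Math. (Szeged) {\bf 23} (1962), 96--99.

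\bibitem[LM-Xu]{LM-Xu} C. Le Merdy and Q. Xu, {\it Maximal theorems and square functions for analytic operators on $L^p$-spaces}, J. London Math. Soc. {\bf 86} (2012), 343--365.

\bibitem[Ru]{Ru} W. Rudin, {\it Function Theory in the Unit Ball of $\IC^n$}, Springer-Verlag, 1980.

\bibitem[St]{St} E.M. Stein, {\it Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem[Sw]{Sw} W. Swartworth, D. Needell, R. Ward, M. Kong and H. Jeong, {\it Nearly optimal bounds for cyclic forgetting}, Advances in Neural Information Processing Systems {\bf 36} (2023).

\end{thebibliography}
\end{document}
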